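# Systems of ODEs as linear sections of projective manifolds, and Lie's theorem for systems

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that a system of $m\ge2$ ordinary differential equations of order $n+1\ge3$ describes the linear curve sections of an $(m+1)$-dimensional submanifold of $\mathbb P^{n+m}$ if and only if the trace-free parts of its Wilczynski invariants and of its top-order Hessian vanish. The submanifold is unique up to projective transformations. We deduce that the published criterion for trivializability fails for exactly one system, of order five, which comes from the Veronese surface. We also classify, without curvature assumptions, all systems whose symmetry dimension is within $2m-1$ of the maximum ($2m-2$ in order three). This gives the complete list of submaximally symmetric systems and the sharp symmetry bound for non-linearizable systems.

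## 1. Introduction

We study germs, at a point $z\in J^n(\mathbb R,\mathbb R^m)$, of smooth systems
$$u_{n+1}=f(t,u,u_1,\dots,u_n),\qquad u\in\mathbb R^m,\quad m,n\ge2, \tag{1}$$
where $u_j$ is the $j$-th derivative. Equivalence means local point equivalence. Let $\sigma$ be the dimension of the point symmetry algebra of the germ, and put
$$N=n+m+1,\qquad M=mN+3 .$$
We use the matrix-valued generalized Wilczynski invariants $W=(W_2,\dots,W_{n+1})$ and the Hessian
$$A^a_{bc}=\partial^2f^a/\partial u^b_n\,\partial u^c_n .$$
A superscript $\mathrm{tf}$ denotes the trace-free part. An equation such as $W=0$ means identical vanishing near $z$. The systems with $W=0$ form Cartan's C-class [CDT].

### Previous results

Lie showed that a submaximally symmetric scalar ODE of order at least four is linearizable or belongs to a short list [O, pp. 205–206]. For systems, the state of the art is as follows.

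* One has $\sigma\le M$, with equality only for the trivial system. The next largest value is $M-2$ (Kessy and The [KT1], using the Cartan connection of [DKM, CDT]).
* Kessy and The [KT2] classified the most symmetric systems among those with $W=0$ and exactly one nonzero irreducible fundamental invariant. They concluded that a system with $\sigma=M-2$ is one of three third-order pairs or is "of Wilczynski type". The second alternative was left unclassified.
* The largest known values of $\sigma$ for non-linearizable systems are $M-m$ in order three and $M-m-1$ in higher order; see [KT1] and the discussion in [BLP].
* For $n\ge3$, the main theorem of Doubrov and Medvedev [DM] asserts that $W$ and $A$ form a complete set of fundamental invariants. In particular, $W=0$ and $A=0$ should characterize trivializable systems. Both [KT1] and [KT2] rely on this theorem.

### Section systems

Let $X\subset\mathbb P^{n+m}=\mathbb P(\mathbb R^N)$ be a germ at $x$ of a smooth $(m+1)$-dimensional submanifold. Let $\Lambda_0\ni x$ be an $n$-plane transversal to $X$, such that the $n$-th osculating space of the curve $X\cap\Lambda_0$ at $x$ is $\Lambda_0$. In terms of a homogeneous parametrization $\Phi(t,u)\in\mathbb R^N$ and the total derivative $D$, this says that
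$$\det(\Phi,D\Phi,\dots,D^n\Phi,\Phi_{u^1},\dots,\Phi_{u^m})\ne0 \tag{2}$$
at the $n$-jet $z$ of the curve. The condition
$$D^{n+1}\Phi\in\operatorname{span}(\Phi,\dots,D^n\Phi)$$
is then a system of the form (1). We call it the **section system** of $X$. Its solutions are the curves $X\cap\Lambda$ with $\Lambda$ near $\Lambda_0$, so its solution space is an open subset of a Grassmannian. We write $\mathfrak{aut}(X)$ for the algebra of projective vector fields tangent to $X$.

### New results

**Theorem A (projective realization).**

1. A system (1) is equivalent to a section system if and only if $W^{\rm tf}=0$ and $A^{\rm tf}=0$.
2. Every equivalence between section systems is the restriction of a unique projective transformation. In particular, the symmetry algebra of a section system is $\mathfrak{aut}(X)$.
3. If $W^{\rm tf}=0$ and $W(z)\ne0$, then $A^{\rm tf}=0$ holds automatically.

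**Theorem B (trivialization).**

1. One has $W=0$ and $A^{\rm tf}=0$ if and only if (1) is equivalent to a section system of a real variety of minimal degree at a smooth point.
2. Let $n\ge3$. Then $W=0$ and $A=0$ if and only if (1) is trivializable, or $n=4$ and (1) is equivalent to the *Veronese system*
$$u^a_5=\frac{10u^1_3}{3u^1_2}\,u^a_4+\Big(\frac{5u^1_4}{3u^1_2}-\frac{40(u^1_3)^2}{9(u^1_2)^2}\Big)u^a_3,\qquad 1\le a\le m. \tag{V}$$
3. System (V) is not trivializable. A fifth-order system is trivializable if and only if $W=0$, $A=0$ and $\partial^2f^a/\partial u^b_3\,\partial u^c_4=0$.

Thus the criterion of [DM] has exactly one exception.

Put $M_*=M-2m+2$ if $n=2$, and $M_*=M-2m+1$ if $n\ge3$. Every model in [KT2, Table 1] has $\sigma\ge M_*$. Call $z$ *regular* if one of the following holds:

* the germ is equivalent to a section system;
* $A^{\rm tf}(z)\ne0$;
* the first $W_r^{\rm tf}$ that is not identically zero near $z$ is nonzero at $z$.

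By Theorem A, regular points form a dense open set.

**Theorem C (classification).** If $\sigma\ge M_*$, then up to equivalence exactly one of the following holds.

1. The system is $Lu^a=0$, $1\le a\le m$, for a single scalar linear operator $L$. Then $\sigma\in\{M,M-2,M-3\}$.
2. It is the section system of a cone over a surface germ $\Sigma\subset\mathbb P^{n+1}$ that is not itself a cone. It is not linearizable, and
$$\sigma=M-m-(n+4)+\dim\mathfrak{aut}(\Sigma).$$
The surfaces in the table below are the only ones with $\dim\mathfrak{aut}(\Sigma)>n+2$.
3. It is not a section system, and $\sigma=M_*$. If $z$ is regular, it is
$$u^a_{n+1}=\delta^a_m\,(u^1_n)^2 \tag{Q}$$
or, for $n\ge3$, one of the linear systems $u^a_{n+1}=\delta^a_m\,u^1_{n+1-r}$ with $2\le r\le n+1$.

In the table, $v=u^1$, and the parametrization of the scroll covers a dense open set.

| $\Sigma$ | $n$ | parametrization | system | $\sigma$ |
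|---|---|---|---|---|
| ruled quadric | $2$ | $(1,t,v,tv)$ | $u^a_3=\dfrac{3v_2}{2v_1}u^a_2$ | $M-m$ |
| sphere | $2$ | $(1,t,v,t^2+v^2)$ | $u^a_3=\dfrac{3v_1v_2}{1+v_1^2}u^a_2$ | $M-m$ |
| Veronese surface | $4$ | $(1,t,v,t^2,tv,v^2)$ | (V) | $M-m$ |
| scroll $S(1,n-1)$ | $\ge3$ | $(1,t,\dots,t^{n-1},v,tv)$ | $u^a_{n+1}=\dfrac{(n+1)v_n}{n\,v_{n-1}}u^a_n$ | $M-m-1$ |

The equations in the table other than (V), and those in case 3, appear in [KT1, KT2]. The symmetry fields listed in [KT1] show that the models in case 3 attain $M_*$. For $m\ge n+6$, every surface in case 2 gives $\sigma\ge M_*$, so the classification includes families with functional moduli.

**Corollary D (Lie's theorem for systems).**

1. A non-linearizable germ has $\sigma\le M-m$ if $n\in\{2,4\}$, and $\sigma\le M-m-1$ otherwise. At a regular point, equality holds exactly for:
   * the cones over the two quadrics, if $n=2$;
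   * system (V), if $n=4$;
   * the cone over $S(1,n-1)$, if $n\ne2,4$;
   * system (Q), if $m=2$ and $n\ne4$.
2. At a regular point, $\sigma=M-2$ holds exactly for the systems $Lu^a=0$ whose associated projective curve has a one-dimensional symmetry algebra, and for four pairs ($m=2$). These are the two quadric systems, (Q) with $n=2$, and (V).
3. No germ has $\sigma=M-1$ or $M-m<\sigma<M-3$.

In part 2, $L$ can be given constant coefficients wherever the symmetry of the curve does not vanish. The pair (V) is a submaximal C-class system absent from [KT2].

Tensor product structures on solution spaces go back to Grossman [G] and Doubrov [D] in the case $W=0$. Proving that such a structure is flat and then algebraizing is a strategy from web geometry; see [PT] and its references. The orbit estimate in §8 is that of [KrT, KT1]. We do not use the cohomology computations of [DM].

## 2. Background

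**(B1) Wilczynski invariants** ([S, D]; see [KT2, §2.4]). A linear system $v_{n+1}+\sum P_j(t)v_j=0$ can be brought by a transformation $(t,v)\mapsto(\lambda(t),\mu(t)v)$ to Laguerre–Forsyth form: $P_n=0$, $\operatorname{tr}P_{n-1}=0$. The transformation is found by solving ODEs, so it can be chosen smoothly in parameters. In this form, the invariant of degree $r$ is a nonzero multiple of $P_{n+1-r}$ plus a constant-coefficient combination of derivatives of $P_{n+2-r},\dots,P_{n-1}$.

For (1), $W_r$ is this invariant of the linearization along a solution. It is a tensor in $\operatorname{End}\nu\otimes\ell^{-r}$, where $\ell$ and $\nu$ are the tangent line and normal space of the solution curve. Hence $W^{\rm tf}=0$ if and only if each linearization is equivalent to $m$ copies of a scalar equation $Lv=0$.

A curve $\gamma(t)$ in an $(n+1)$-dimensional vector space is *nondegenerate* if $\gamma,\dots,\gamma^{(n)}$ is always a basis. It then satisfies a unique monic scalar equation $L\gamma=0$ of order $n+1$. The invariants of $L$ vanish if and only if $[\gamma]$ is an arc of a rational normal curve, and then $\dim\mathfrak{aut}[\gamma]=3$. Otherwise $\dim\mathfrak{aut}[\gamma]\le1$, because a nonzero $r$-differential is preserved.

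**(B2) Prolongation.** Give $u_j$ weight $j-1$ for $j\ge2$. Under a point transformation, induction shows that $\tilde u_j$ is a polynomial in $u_2,\dots,u_j$ of weight at most $j-1$, with coefficients on $J^1$. Its term containing $u_j$ is $(D\tilde t)^{-j}Gu_j$, where $G=\tilde u_u-\tilde u_1\tilde t_u$.

For $n\ge3$, $\tilde u_{n+1}$ has no term quadratic in $u_n$. For $n=2$, that term is a multiple of $(\tilde t_u\cdot u_2)Gu_2$, which is pure trace. So $A^{\rm tf}$ is a tensor in $S^2\nu^*\otimes\nu\otimes\ell^{n-1}$, and so is $A$ when $n\ge3$. Note that $A^{\rm tf}=0$ if and only if $A(w,w)\in\mathbb Rw$ for all $w$.

**(B3) Almost Grassmannian structures** ([CS, §4.1.3]; see also [BE, AG]). Put $E=\mathbb R^{n+1}$ and $F=\mathbb R^m$. Such a structure is an $E\otimes F$-valued coframe $\theta$, given up to $\theta\mapsto(h\otimes k)\theta$. It is *flat* if locally one can take $\theta=dZ$.

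Regard $T=d\theta$ as a map $\Lambda^2(E\otimes F)\to E\otimes F$, and $\beta\in F^*$ as a map $E\otimes F\to E$. The intrinsic torsion consists of the components of $T$ in
$$(\Lambda^2E^*\otimes E)_0\otimes(S^2F^*\otimes F)_0\quad\text{and}\quad(S^2E^*\otimes E)_0\otimes(\Lambda^2F^*\otimes F)_0 .$$
The subscript $0$ means trace-free, and the second space is zero for $m=2$. The dual of each irreducible component is spanned by the orbit of a highest weight vector. So the components vanish if and only if, respectively,

* **(T1)** $\beta T(a\otimes b,a'\otimes b)\in\operatorname{span}(a,a')$ whenever $\beta(b)=0$;
* **(T2)** $\beta T(a\otimes b,a\otimes b')\in\mathbb Ra$ whenever $\beta(b)=\beta(b')=0$.

If both hold, there are connections on $E$ and $F$ whose tensor product is torsion-free. For $m\ge3$ the structure is then flat. For $m=2$ it is flat if and only if the curvature component in $\Lambda^2F^*\otimes(S^3E^*\otimes E)_0$ also vanishes, that is,

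* **(T3)** $R^E(a\otimes b,a\otimes b')a\in\mathbb Ra$.

The flat model is the Grassmannian of $(n+1)$-dimensional subspaces of $\mathbb R^N=E^*\oplus F$, with the chart
$$U_Z=\{(\xi,\xi(Z)):\xi\in E^*\},\qquad Z\in E\otimes F .$$
By the Liouville theorem for this geometry, a local diffeomorphism whose differentials have the form $h\otimes k$ comes from $\mathrm{PGL}_N$.

**(B4) The del Pezzo–Bertini theorem** [EH]. An irreducible complex variety of dimension $m+1$ spanning $\mathbb P^{n+m}$ has degree at least $n$. If its degree is $n$, it is said to have *minimal degree*. It is then a quadric, a cone over the Veronese surface, or a rational normal scroll. In each case it is a cone, possibly with empty vertex, over a smooth variety of the same kind.

The scroll $S(a_0,\dots,a_m)$, with $a_i\ge0$ and $\sum a_i=n$, is the image of $\mathbb P(\mathcal E)$ for $\mathcal E=\bigoplus\mathcal O_{\mathbb P^1}(a_i)$. Its space of linear forms is $H^0(\mathcal E)$.

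**(B5) The Cartan connection** ([DKM], [CDT, Theorem 2.2], [KT1, §2.2]). The symmetry algebra $\mathfrak g$ of the trivial system is spanned by
$$\partial_t,\quad t^j\partial_{u^a}\ (0\le j\le n),\quad t\partial_t,\quad u^b\partial_{u^a},\quad \mathsf Y=t^2\partial_t+nt\,u^a\partial_{u^a}.$$
It is graded by $\deg t=1$ and $\deg u=n+1$. Put $\mathfrak p=\mathfrak g_0\oplus\mathbb R\mathsf Y$.

Every system (1) has a canonical Cartan connection $\omega$ of type $(\mathfrak g,\mathfrak p)$. Evaluating $\omega$ at a frame over any point of a connected domain embeds the symmetry algebra of that domain as a subspace $\mathfrak f\subset\mathfrak g$. Its associated graded space $\bigoplus\mathfrak f_i$ is a graded subalgebra of $\mathfrak g$. The isotropy algebra corresponds to the subalgebra $\mathfrak f\cap\mathfrak p$ of $\mathfrak p$, and it acts on $\ell$ and $\nu$ through $\mathfrak f_0\subset\mathfrak g_0\cong\mathfrak{gl}(\ell)\oplus\mathfrak{gl}(\nu)$.

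## 3. Two lemmas on curves of hyperplanes

Let $\gamma(t)$ be a nondegenerate curve in $E^*$, and put $H_t=\ker\gamma(t)$. We work on a short interval, on which each function $\gamma(t)(a)$ with $a\ne0$ has at most $n$ zeros counted with multiplicity. Any $n+1$ values of $\gamma$ at distinct points are then linearly independent.

**Lemma 1.** If a polynomial map $P:E\to E$ satisfies $P(H_t)\subset H_t$ for all $t$, then $P(a)\in\mathbb Ra$ for all $a$.

*Proof.* Let $a_0$ span the intersection of $n$ distinct hyperplanes $H_t$. The function $\gamma(t)(a_0)$ has $n$ simple zeros, so every $a$ near $a_0$ also spans such an intersection. Hence $a\wedge P(a)=0$ on an open set, and therefore everywhere. Also $P(0)\in\bigcap H_t=0$. ∎

**Lemma 2.** Let $[\,,]$ be a skew bilinear map $E\times E\to E$, and let $p(t)$ be a smooth curve in $E^*$ with
$$\gamma([a,a'])=\gamma(a)p(a')-\gamma(a')p(a). \tag{3}$$
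Let $\rho(t)$ be the coefficient of $\gamma^{(n)}$ in the expansion of $p'$ in the basis $\gamma,\dots,\gamma^{(n)}$.

(a) If $\rho\equiv0$, then $[a,a']\in\operatorname{span}(a,a')$ for all $a,a'$.

(b) If $\rho(t_*)\ne0$, then near $t_*$ the curve $[\gamma]$ is an arc of a rational normal curve.

*Proof.* Equation (3) says that $\gamma\wedge p=Q(\gamma)$ for the constant linear map $Q(\xi)=\xi\circ[\,,]$.

(a) Write $e_j=\gamma^{(j)}$ and $p'=\sum_{j<n}c_je_j$. Replacing $p$ by $p-c_1\gamma$, we may assume $c_1=0$. Suppose $p'\not\equiv0$, and let $k$ be the largest index with $c_k\not\equiv0$. Then $k\ne1$ and $k<n$. For $1\le j\le n+1-k$,
$$p^{(j)}\in c_ke_{k+j-1}+\operatorname{span}(e_0,\dots,e_{k+j-2}).$$

From $L\gamma=0$ we get $L(\gamma\wedge p)=0$. By the Leibniz rule, $L(\gamma\wedge p)$ is a combination of the terms $e_i\wedge p^{(j)}$ with $j\ge1$ and $i+j\le n+1$. The coefficient is $\binom{n+1}{j}$ when $i+j=n+1$. Only $(i,j)=(n,1)$ and $(i,j)=(k,n+1-k)$ contribute to $e_n\wedge e_k$. Therefore
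$$\Big(n+1-\binom{n+1}{k}\Big)c_k=0 .$$
The numerical factor vanishes only for $k=1$ and $k=n$, a contradiction.

So $p$ is constant. Since $\gamma$ spans $E^*$, we get $[a,a']=p(a')a-p(a)a'$.

(b) Choose distinct $t_0,\dots,t_n$ close to $t_*$. Let $(a_i)$ be the basis dual to $(\gamma(t_i))$, and put $x_i=\gamma(t)(a_i)$ and $p_{ij}=p(t_i)(a_j)$. By linearity, $Q(\gamma)(a_i,a_j)=x_ip_{ij}-x_jp_{ji}$. Evaluating $\gamma\wedge Q(\gamma)=0$ on $(a_0,a_1,a_k)$ for $k\ge2$ gives, away from the $t_i$,
$$\frac{p_{1k}-p_{0k}}{x_k}+\frac{p_{k0}-p_{10}}{x_0}+\frac{p_{01}-p_{k1}}{x_1}=0 .$$

Here $p_{1k}-p_{0k}=(t_1-t_0)\,p'(\tau)(a_k)$ for some $\tau$ between $t_0$ and $t_1$. The function $x_k$ has $n$ zeros near $t_*$. By Rolle's theorem, as the $t_i$ tend to $t_*$, the line $\mathbb Ra_k$ tends to the common kernel of $\gamma,\dots,\gamma^{(n-1)}$ at $t_*$. The form $p'(t_*)$ is nonzero on that line, so $p_{1k}\ne p_{0k}$ when the $t_i$ are close enough to $t_*$.

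Thus $1/x_k=l_k(1/x_0,1/x_1)$ for linear forms $l_0,\dots,l_n$. These forms are pairwise non-proportional, because the $x_k$ are linearly independent. So $[\gamma]$ lies on the rational normal curve $(1/l_0:\dots:1/l_n)$. ∎

## 4. Proof of Theorem A

Let $u(t,s)$, $s\in S$, be the local general solution. The variations $d_su$ are exactly the solutions of the linearized system.

Suppose $W^{\rm tf}=0$. By (B1), there are an $E\otimes F$-valued coframe $\theta$ on $S$, a function $g(t,s)\in\mathrm{GL}(F)$, and nondegenerate curves $\gamma(\cdot,s)$ in $E^*$ such that
$$d_su(a\otimes b)=\gamma(a)\,gb. \tag{4}$$
Here $\theta$ identifies $T_sS$ with $E\otimes F$.

Put $\psi=g^{-1}d_sg$. For $\xi=a\otimes b$ and $\xi'=a'\otimes b'$, the identity $d_s^2u=0$ reads
$$\gamma\big(T(\xi,\xi')\big)+(\partial_\xi\gamma)(a')\,b'-(\partial_{\xi'}\gamma)(a)\,b+\gamma(a')\psi(\xi)b'-\gamma(a)\psi(\xi')b=0. \tag{5}$$
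The key point is that $T$ does not depend on $t$.

**Step 1: the torsion.** Fix $s$. If $\beta(b)=\beta(b')=0$, then (5) shows that the quadratic map $a\mapsto\beta T(a\otimes b,a\otimes b')$ preserves every $H_t$. Lemma 1 gives (T2).

If $\beta(b)=0$, then (5) with $b'=b$ gives (3) for
$$[a,a']=\beta T(a\otimes b,a'\otimes b),\qquad p(a)=\beta\big(\psi(a\otimes b)b\big).$$
We claim that the function $\rho$ of Lemma 2 satisfies
$$(n+1)\rho=\beta\big(g^{-1}A(gb,gb)\big). \tag{6}$$

Fix $t_0$ and put $w=g(t_0,s)b$. Let $s_\varepsilon$ be the solution obtained from $s$ by adding $\varepsilon w$ to $u_n(t_0)$ and keeping the lower derivatives at $t_0$ fixed. By (4) and uniqueness for the linearized system,
$$\partial_\varepsilon u(t,s_\varepsilon)=h_\varepsilon(t)\,g(t,s_\varepsilon)\,g(t_0,s_\varepsilon)^{-1}w .$$
Here $h_\varepsilon=\gamma(\cdot,s_\varepsilon)(a_\varepsilon)$ is the scalar solution with leading term $(t-t_0)^n/n!$. The velocity of $s_\varepsilon$ at $\varepsilon=0$ is $a_0\otimes b$. Differentiating again and using $\beta(b)=0$, we find
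$$\beta\big(g^{-1}\partial^2_\varepsilon u\big)\big|_{\varepsilon=0}=h_0(t)\,\big(p(t)-p(t_0)\big)(a_0)=\frac{\rho(t_0)}{n!}(t-t_0)^{n+1}+\cdots .$$
On the other hand, (1) gives $\partial_\varepsilon^2u=A(w,w)(t-t_0)^{n+1}/(n+1)!+\cdots$. This proves (6).

If $A^{\rm tf}$ is nonzero at a point, then $\rho\ne0$ there for some $b,\beta$. Lemma 2(b) and (B1) show that $W$ vanishes at that point. This proves part 3.

From now on assume $A^{\rm tf}=0$. Then (6) and Lemma 2(a) give (T1).

**Step 2: flatness.** Choose a torsion-free connection $\nabla$ as in (B3). Equation (5) then holds with $T=0$, with $\nabla\gamma$ in place of $\partial\gamma$, and with a modified $\psi$. Taking $a,a'\in H_t$ and $b,b'$ independent gives
$$(\nabla_\xi\gamma)|_{H_t}=0\qquad\text{for all }\xi\in H_t\otimes F. \tag{7}$$

For fixed $t$, the distribution $H_t\otimes F$ is tangent to the level sets of $u(t,\cdot)$. By (7), the subbundle $H_t$ is parallel along these level sets. Hence the cubic map $a\mapsto R^E(a\otimes b,a\otimes b')a$ preserves every $H_t$. Lemma 1 gives (T3), so the structure is flat for every $m\ge2$.

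**Step 3: the submanifold.** After changing $\gamma$ and $g$, we may take $\theta=dZ$ in (4). We may also arrange that $\gamma(a_*)=1$ for some fixed $a_*\in E$. Equation (7), for the trivial connection, then says that $\gamma$ is constant on the level sets of $u(t,\cdot)$. So is $\gamma(Z)$, because $\gamma(dZ)$ vanishes on them. Therefore
$$(\gamma,\gamma(Z))=\Phi(t,u(t,s)) \tag{8}$$
for a smooth map $\Phi$ with values in $E^*\oplus F=\mathbb R^N$.

Along the solution $s$, the vectors $\Phi,\dots,D^n\Phi$ span $U_{Z(s)}$. Differentiating (8) in $s$ gives
$$\Phi_u\,d_su\equiv(0,\gamma(dZ))\pmod{U_Z}. \tag{9}$$
So the vectors $\Phi_{u^a}$ form a basis modulo $U_Z$, and (2) holds. Every solution lies in an $n$-plane, so (1) is the section system of $\Phi$.

**Step 4: the converse.** For a section system, use the Grassmannian coordinate $Z$ on $S$ and define $\gamma$ by (8). Equation (9) gives (4) with $\theta=dZ$. Thus $W^{\rm tf}=0$ and $T=0$. Now (3) gives $p\in\mathbb R\gamma$, so $\rho=0$, and (6) gives $A^{\rm tf}=0$. This proves part 1.

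**Step 5: uniqueness.** An equivalence $\chi:X\to X'$ of section systems induces a local diffeomorphism of Grassmannians. It maps the planes through a point $y$ to the planes through $\chi(y)$. Its differential therefore maps each $H_t\otimes F$ to a subspace of the same form.

Intersecting $n$ of these subspaces as in Lemma 1, we see that the differential maps $a\otimes F$ to some $a'\otimes F$ for an open set of $a$, and hence for all $a$. It thus preserves the Segre cone and this ruling, so it has the form $h\otimes k$.

By (B3), the map of Grassmannians comes from a unique projective transformation. The planes near $\Lambda_0$ through $y$ have no other common point, so this transformation restricts to $\chi$. Applying this to local flows gives the statement about symmetries. ∎

## 5. Cones

Let $\hat X\subset\mathbb R^N$ be the affine cone over $X$, and let $\hat T_y$ be its tangent space over $y\in X$. Write $\Lambda=\mathbb P(U)$ and $C=X\cap\Lambda$. Then
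$$U\cap\bigcap_{y\in C}\hat T_y=0. \tag{10}$$
Indeed, $U\cap\hat T_y=\operatorname{span}(\Phi,D\Phi)$. If $\alpha\Phi+\alpha'D\Phi$ is constant along $C$, differentiation gives first $\alpha'=0$ and then $\alpha=0$.

The *vertex* $K$ of the germ $X$ is the space of vectors lying in $\hat T_y$ for all $y$ near $x$. By (10), $\dim K=m-k$ for some $0\le k\le m$. Locally $\hat X=\hat Y\times K$, where $Y\subset\mathbb P^{n+k}$ has dimension $k+1$, has zero vertex, and satisfies (2). So we can write
$$\Phi=\big(\varphi(t,u^1,\dots,u^k),\,u^{k+1},\dots,u^m\big).$$

The space $K$ consists of the constant vector fields tangent to $\hat X$. It is therefore preserved by every linear vector field tangent to $\hat X$. By Theorem A,
$$\sigma=(m-k)N+\dim\mathfrak{aut}(Y). \tag{11}$$

If $k=0$, the system is $Lu^a=0$, where $L$ is the operator annihilating $\varphi(t)$. Every system of this form arises in this way.

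The table in §1 lists examples with $k=1$. In each row, direct substitution shows that all components of $\varphi$ satisfy the displayed linear equation for $u^a$ once $v$ does. So every solution lies in an $n$-plane. The determinant (2) is a nonzero constant multiple of $v_1$, $1+v_1^2$, $v_2^3$ and $v_{n-1}$ respectively.

Here is the substitution for (V), which can be written as
$$D^2\big(v_2^{-5/3}u^a_3\big)=0 .$$
Put $q=v_2^{-2/3}$. For $w=v,\ tv,\ v^2$, the expression $v_2^{-5/3}D^3w$ equals, respectively,
$$-\tfrac32q',\qquad 3q-\tfrac32tq',\qquad 6v_1q-3vq' .$$
The equation with $a=1$ is $q'''=0$. Together with the identity $3v_2q'+2v_3q=0$, it makes the second derivatives of all three expressions vanish.

## 6. Proof of Theorem B

The next proposition is also valid for $m=1$.

**Proposition 3.** The sections of $X$ near $(x,\Lambda_0)$ are all arcs of rational normal curves if and only if $X$ is open in the smooth real locus of a real variety $\bar X$ of minimal degree.

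*Proof.* A section of a variety of minimal degree lies on an irreducible curve of degree at most $n$ that spans $\Lambda$. Such a curve is a rational normal curve.

Conversely, suppose all sections are such arcs. By (4), the map $s\mapsto(u(t_0,s),u(t_1,s))$ is a submersion for nearby $t_0\ne t_1$. So the sections through $x$ cover a nonempty open set $X_1\subset X$.

A form of degree $d$ whose restriction to $X$ vanishes to order greater than $nd$ at $x$ vanishes on all these sections. The Hilbert function of $X_1$ is therefore at most $\binom{nd+m+1}{m+1}$, and its complex Zariski closure has dimension $m+1$. Some irreducible component $\bar X$ contains a nonempty open set $X_2\subset X_1$. This set is Zariski dense in $\bar X$, so $\bar X$ is real. By (2), $\bar X$ spans $\mathbb P^{n+m}$.

Every section meeting $X_2$ lies in $\bar X$, since it is an arc of an irreducible curve. These sections correspond to an open set of real planes, one of which passes through $x$. Hence they cover a neighbourhood of $x$ in $X$. By Bertini's theorem, a general plane in this set cuts $\bar X$ in an irreducible curve of degree $\deg\bar X$. That curve is a rational normal curve, so $\deg\bar X=n$.

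If $x$ were singular on $\bar X$, it would lie in the vertex. Then $\bar X$ would contain the projective tangent space of $X$ at $x$ and would be linear, which is impossible. ∎

The linearization along a section is $m$ copies of the scalar equation of that curve. Part 1 therefore follows from Theorem A, (B1) and Proposition 3.

**Part 2.** Let $n\ge3$. We first compute $A$ for a section system. On the equation,
$$D^{n+1}\Phi=\sum_{j\le n}c_jD^j\Phi .$$
The terms on the left that depend on $u_n$ are $\Phi_uf+(n+1)(D\Phi_u)u_n$. Differentiate once and then twice in $u_n$, and expand in the basis (2). This gives
$$A^a_{bc}=\lambda_b\delta^a_c+\lambda_c\delta^a_b,\qquad \lambda_b=\frac{\partial c_n}{\partial u^b_n}=(n+1)\,\eta(D\Phi_{u^b}), \tag{12}$$
where $\eta$ is the linear form dual to $D^n\Phi$ in that basis.

Suppose $W=0$ and $A=0$. By part 1 and (B4), $\bar X$ is a scroll or a cone over the Veronese surface.

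*The scroll case.* Take a general real section $C=\bar X\cap\Lambda$. It misses the vertex and meets each ruling in one point. So it is identified with the base $\mathbb P^1$, and restriction to it gives a map $\mathcal E\to\mathcal O(n)$.

At a point $y$ of the real arc, $\eta$ vanishes on $\hat T_y=\operatorname{span}(\Phi,D\Phi,\Phi_u)$. By (12), and because $\eta(D^2\Phi)=0$, it also vanishes on the derivative at $y$ of every section of $\hat T$ along $C$. The rulings lie in the tangent spaces. Hence $\eta$, regarded as a section of $\mathcal E$, vanishes to order two at $y$.

The restriction of $\eta$ to $C$ is a nonzero multiple of $l_y^{\,n}$, where $l_y$ is the linear form on $\mathbb P^1$ vanishing at $y$. So the image of
$$H^0(\mathcal E(-2))\to H^0(\mathcal O(n-2))$$
contains $l_y^{\,n-2}$ for infinitely many $y$, and the map is onto. It follows that
$$\sum_i\max(a_i-1,0)\ge n-1=\sum_ia_i-1 .$$
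Only one $a_i$ is then nonzero, and $\bar X$ is a cone over a rational normal curve. By §5 the system is trivial.

*The Veronese case.* Here $n=4$. A real Veronese surface with a real point is $\mathbb{RP}^2$ with its standard embedding. The section is a smooth conic, which is a graph with $v_2\ne0$ in suitable affine coordinates. By §5 the system is (V).

Conversely, (V) has $W=0$ by part 1. It has $A=0$ because it is affine in $u_4$.

**Part 3.** For $n=4$, the conditions $A=0$ and $\partial^2f/\partial u_3\partial u_4=0$ say that
$$f=\alpha(t,u,u_1,u_2)\,u_4+\alpha_0(t,u,u_1,u_2,u_3).$$
By the weight bounds in (B2), this form is preserved by point transformations. The trivial system has this form and (V) does not. Part 3 now follows from part 2. ∎

## 7. Theorem C for section systems

**Lemma 4.** Let $Y\subset\mathbb P^{n+k}$ be as in §5, with $k\ge1$ and zero vertex. Then
$$\dim\mathfrak{aut}(Y)\le k(n+1)+(k-1)^2+c,$$
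where $c=3$ if $Y$ is open in a variety of minimal degree, and $c=1$ otherwise.

*Proof.* By Proposition 3 and (B1), we can choose a section $C=Y\cap\mathbb P(U)$ near the base point with $\dim\mathfrak{aut}(C)\le c$. The stabilizer of $U$ has codimension at most $k(n+1)$ in $\mathfrak{aut}(Y)$, and it maps to $\mathfrak{aut}(C)$. After subtracting scalars, the kernel of this map is the space $\mathfrak n$ of linear vector fields $B$ tangent to $\hat Y$ with $B|_U=0$. We must show that $\dim\mathfrak n\le(k-1)^2$.

A field $B\in\mathfrak n$ vanishes over each $y\in C$, so it preserves $\hat T_y$. Since $U+\hat T_y$ is the whole space, the image of $B$ lies in $\bigcap_{y\in C}\hat T_y$. By (10), this intersection has dimension at most $k$. As $U$ has codimension $k$, we can regard $\mathfrak n$ as a space of $k\times k$ matrices.

The complexification of $\mathfrak n$ contains no matrix $\lambda\otimes w$ of rank one. Otherwise $\lambda(\varphi(y))\,w\in\hat T_y\otimes\mathbb C$ for all $y$ near the base point. By (2), $\lambda\circ\varphi$ is nonzero on a dense set. The real and imaginary parts of $w$ would then lie in the vertex, which is zero.

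The cone of complex $k\times k$ matrices of rank at most one has dimension $2k-1$. A linear space meeting it only at zero has dimension at most $k^2-(2k-1)$. ∎

For a smooth scroll $S(a_0,\dots,a_k)$, where all $a_i\ge1$, the connected automorphism group is an extension of $\mathrm{PGL}_2$ by $\operatorname{Aut}(\mathcal E)/\mathbb C^*$. Its dimension is
$$2+h^0(\operatorname{End}\mathcal E)=k^2+2k+3+\sum_{i<j}\max(|a_i-a_j|-1,0). \tag{13}$$
Since $|a_i-a_j|\le(a_i-1)+(a_j-1)$, the sum is at most $k(n-k-1)$. So (13) is at most $k(n+1)+3$.

Now consider a section system with $\sigma\ge M_*$, and let $k$ be as in §5.

**The case $k\ge2$ is impossible.** By (11) and Lemma 4,
$$M-\sigma\ \ge\ k(m-k)+2k-1+(3-c)\ \ge\ 2m-1+(3-c).$$
For $n=2$ this contradicts $\sigma\ge M_*$. For $n\ge3$ it forces $c=3$. Then $Y$ is open in a smooth variety of minimal degree of dimension at least three and degree at least three. By (B4), this variety is a scroll. Now (11) and (13) give $M-\sigma\ge km\ge2m$, again a contradiction.

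**The case $k=0$.** The system is $Lu^a=0$, and $\sigma=M-3+\dim\mathfrak{aut}(Y)$. By (B1), this is case 1.

**The case $k=1$.** Put $\Sigma=Y$. Formula (11) gives the stated value of $\sigma$.

If the system were linearizable, it would be equivalent to its linearization $Lu^a=0$. That is the section system of a cone with an $m$-dimensional vertex, which contradicts Theorem A(2).

By Lemma 4, $\dim\mathfrak{aut}(\Sigma)\le n+2$ unless $\Sigma$ is open in a smooth surface of minimal degree. The smooth quadrics and the Veronese surface have $\dim\mathfrak{aut}=n+4$. For $n\ge3$, formula (13) gives $n+3$ for $S(1,n-1)$, and at most $n+2$ for the other smooth surface scrolls.

It remains to list the real forms with real points. There are two for the quadric and one for the Veronese surface. There is one for $S(1,n-1)$ with $n\ge3$: its ruling is unique, its base has a real point, and vector bundles on $\mathbb P^1_{\mathbb R}$ split. This gives case 2. ∎

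## 8. Theorem C for the remaining systems

Suppose the germ is not equivalent to a section system, and $\sigma\ge M_*$. By Theorem A, arbitrarily close to $z$ there are regular points at which the germ is not a section system. By (B5), the symmetry algebra restricts injectively to the germs at these points. It is therefore enough to prove case 3 when $z$ itself is regular.

Let $\phi\ne0$ be $A^{\rm tf}(z)$, or else the value at $z$ of the first $W_r^{\rm tf}$ that is not identically zero. Put $d=2$ in the first case and $d=1$ in the second. As an $\mathfrak{sl}_m$-module, the space containing $\phi$ is the irreducible module $(S^d\nu^*\otimes\nu)_0$. By (B5), $\mathfrak f_0\subset\mathfrak{ann}(\phi)$.

**Step 1: the dimension count.** The complex projectivization of this module has a unique closed orbit,
$$\{[\eta^d\otimes w]:\eta(w)=0\},$$
of dimension $2m-3$. All other orbits have larger dimension. The centre of $\mathfrak g_0$ acts nontrivially on $\phi$. Hence $\mathfrak{ann}(\phi)$ has codimension at least $2m-2$ in $\mathfrak g_0$, with equality only if $\phi$ is a multiple of $\eta^d\otimes w$ with $\eta(w)=0$. As $\phi$ is real, $\eta$ and $w$ can then be taken real.

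If $\mathfrak f_{-1}=\mathfrak g_{-1}$ and $\mathfrak f_1=\mathfrak g_1$, then $\mathfrak f_0$ contains
$$[\partial_t,\mathsf Y]=2t\partial_t+n\,u^a\partial_{u^a}.$$
Up to sign, this element acts on $W_r$ by $2r$ and on $A^{\rm tf}$ by $n-2$. So at least one more dimension is lost, unless $n=d=2$.

The assumption $\sigma\ge M_*$ therefore forces the following:

* $\sigma=M_*$;
* $\mathfrak f_0=\mathfrak{ann}(\phi)$, and it has codimension $2m-2$;
* $d=2$ if $n=2$.

In a suitable frame, $\phi$ is a multiple of $(du^1)^d\otimes\partial_{u^m}$. Then $\mathfrak f_0$ contains the algebra $\mathfrak t$ of all fields $w_0t\partial_t+\sum w_au^a\partial_{u^a}$ with
$$w_m=w_1+rw_0\quad(d=1),\qquad\qquad w_m=2w_1-(n-1)w_0\quad(d=2). \tag{14}$$

**Step 2: linearizing $\mathfrak t$.** We first arrange that $\mathfrak t\subset\mathfrak f$. This is automatic if $\mathsf Y\in\mathfrak f$. Otherwise each $h\in\mathfrak t$ has a unique lift $h+\mu(h)\mathsf Y\in\mathfrak f$. These lifts commute, since their brackets lie in $\mathfrak f\cap\mathbb R\mathsf Y=0$. As $[h,\mathsf Y]=w_0\mathsf Y$, the form $\mu$ is a multiple of $w_0$. A change of frame by an element of $\exp(\mathbb R\mathsf Y)$ removes it.

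Consider the normal chart that sends $\xi\in\mathfrak g_-$ to the projection of the time-one flow of $\omega^{-1}(\xi)$, starting at the chosen frame. Symmetries commute with the fields $\omega^{-1}(\xi)$. By equivariance of $\omega$, the symmetries in $\mathfrak t$ act in this chart by the adjoint representation.

The invariant subspace $\mathbb R\partial_t\oplus\mathfrak g_{-n-1}$ projects locally diffeomorphically onto $J^0$. It gives coordinates $(t,u)$ in which the solution through $z$ is $u=0$, the point $z$ is the zero jet at $t=0$, and all diagonal fields satisfying (14) are symmetries.

**Step 3: the equation.** Take $w_0=0$, with $w_1,\dots,w_{m-1}$ positive and linearly independent over $\mathbb Q$. A smooth function near the origin that is homogeneous for positive weights is a polynomial. So $f^a$ is a polynomial of weight $w_a$ in the variables $u^b_j$, with coefficients smooth in $t$.

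Now take $w_0=1$. Each coefficient $c(t)$ satisfies $tc'=\kappa c$. The possible monomials and the values of $\kappa$ are:

| monomial | occurring in | $\kappa$ |
|---|---|---|
| $u^a_j$ | $f^a$ | $j-n-1$ |
| $u^m_j$ (for $d=1$) | $f^1$ | $j-n-1-r$ |
| $u^1_j$ (for $d=1$) | $f^m$ | $j-n-1+r$ |
| $u^1_iu^1_j$ (for $d=2$) | $f^m$ | $i+j-2n$ |

Smoothness at $t=0$ forces the coefficient to vanish when $\kappa<0$.

For $d=2$, only $f^m=c\,(u^1_n)^2$ remains, with $c$ a nonzero constant. Rescaling $u^m$ gives (Q).

For $d=1$, only
$$f^m=\sum_{j=n+1-r}^n c_j\,t^{\,j-n-1+r}u^1_j$$
remains. A substitution $u^m\mapsto u^m+c\,t^ru^1$ preserves this form and removes $c_n$. The system is then in Laguerre–Forsyth form. By (B1) and the minimality of $r$, we have $c_j=0$ for $j>n+1-r$, and $c_{n+1-r}\ne0$. Rescaling $u^m$ gives the stated linear system.

This completes the proof of Theorem C. ∎

**Proof of Corollary D.** Since $m\ge2$, the bounds in part 1 and the values of $\sigma$ in parts 2 and 3 are all at least $M_*$. Theorem C therefore applies.

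Case 1 consists of linear systems with $\sigma=M-3+\dim\mathfrak{aut}(Y)\in\{M,M-2,M-3\}$. In case 2, the largest values of $\sigma$ are those in the table. In case 3, $\sigma=M_*$ is at most the bound in part 1, with equality exactly when $m=2$ and $n\ne4$. Moreover, $M_*=M-2$ exactly when $m=n=2$. All three statements follow. ∎

## References

[AG] M. A. Akivis, V. V. Goldberg, *On the theory of almost Grassmann structures*, arXiv:math/9805109.

[BE] T. N. Bailey, M. G. Eastwood, *Complex paraconformal manifolds – their differential geometry and twistor theory*, Forum Math. 3 (1991), 61–103.

[BLP] V. M. Boyko, O. V. Lokaziuk, R. O. Popovych, *Admissible transformations and Lie symmetries of linear systems of second-order ordinary differential equations*, arXiv:2105.05139.

[CDT] A. Čap, B. Doubrov, D. The, *On C-class equations*, arXiv:1709.01130.

[CS] A. Čap, J. Slovák, *Parabolic Geometries I*, Math. Surveys Monogr. 154, Amer. Math. Soc., 2009.

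[D] B. Doubrov, *Generalized Wilczynski invariants for non-linear ordinary differential equations*, arXiv:math/0702251.

[DKM] B. Doubrov, B. Komrakov, T. Morimoto, *Equivalence of holonomic differential equations*, Lobachevskii J. Math. 3 (1999), 39–71.

[DM] B. Doubrov, A. Medvedev, *Fundamental invariants of systems of ODEs of higher order*, Differential Geom. Appl. 35 (2014), suppl., 291–313.

[EH] D. Eisenbud, J. Harris, *On varieties of minimal degree (a centennial account)*, Proc. Sympos. Pure Math. 46 (1987), 3–13.

[G] D. A. Grossman, *Torsion-free path geometries and integrable second order ODE systems*, Selecta Math. 6 (2000), 399–442.

[KT1] J. A. Kessy, D. The, *Symmetry gaps for higher order ordinary differential equations*, arXiv:2110.03954.

[KT2] J. A. Kessy, D. The, *On uniqueness of submaximally symmetric vector ordinary differential equations of C-class*, SIGMA 19 (2023), 058.

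[KrT] B. Kruglikov, D. The, *The gap phenomenon in parabolic geometries*, J. Reine Angew. Math. 723 (2017), 153–215.

[O] P. J. Olver, *Equivalence, Invariants, and Symmetry*, Cambridge Univ. Press, 1995.

[PT] L. Pirio, J.-M. Trépreau, *Sur l'algébrisation des tissus de rang maximal*, arXiv:1302.3142.

[S] Y. Se-ashi, *On differential invariants of integrable finite type linear differential equations*, Hokkaido Math. J. 17 (1988), 151–195.
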